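\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nn}{\mathsf{n}}

\begin{document}
\begin{center}
{\large\bf Cluster expansion of the integrated density of states\\
for the Poisson point interactions on $\R^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We expand the integrated density of states (IDS) $N(-s^2)$ of the Schr\"odinger
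operator with Poisson point interactions on $\R^3$ to all orders as $s\to\infty$.
The $n$-th term is an $n$-body integral of size $O(s^{3-3n})$.
The expansion holds for all large $s$ if the i.i.d.\ interaction parameters are
bounded below, and for $s$ in a set of density one if their distribution is arbitrary.
In particular, the remainder $O(s^{-6+\epsilon})$ of Kaminaga, Mine and Nakano equals
$(b_3+o(1))\rho^3s^{-6}$, where $b_3>0$ and $\rho$ is the intensity.
If the parameters are non-negative, Gaussian or Cauchy, we prove that the expansion
converges to the IDS, and that the IDS is real-analytic near $-\infty$.
We also determine exactly which distributions give the principal term found in the
bounded case.
\end{abstract}

\section{Introduction}

Let $Y$ be a locally finite subset of $\R^3$, and let $\alpha=(\alpha_y)_{y\in Y}$ be
real numbers. The Schr\"odinger operator with point interactions $-\Delta_{\alpha,Y}$
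acts in $L^2(\R^3)$ as $-\Delta$ outside $Y$. Its domain is specified by the conditions
\[
 u(x)=u_{y,0}|x-y|^{-1}+u_{y,1}+o(1)\quad(x\to y),\qquad
 u_{y,1}=4\pi\alpha_yu_{y,0}
\]
at the points $y\in Y$; see the monograph \cite{AGHH}.
Throughout the paper we work in the following setting.

\begin{assumption}\label{ass_P}
The set $Y_\omega$ is the Poisson configuration on $\R^3$ with intensity $\rho\,dx$,
$\rho>0$. Its points carry i.i.d.\ real marks $\alpha_{\omega,y}$ with distribution
$\nu$, independent of the positions.
\end{assumption}

Let us recall what is known. Kaminaga, Mine and Nakano proved in \cite{KMN1} that
$-\Delta_{\alpha_\omega,Y_\omega}$ is almost surely self-adjoint with spectrum $\R$.
In \cite{KMN2} they constructed its \textit{integrated density of states (IDS)}
$N(\lambda)$, a non-decreasing right-continuous function, which can be described on the
negative half-line as follows. Put $Q_L=(0,L)^3$. Keep only the interactions at
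$Y_\omega\cap Q_L$, and let $N_L(\lambda)$ be the number of eigenvalues $\le\lambda$ of
the resulting operator on $L^2(\R^3)$. Then
\begin{equation}\label{ids}
 N(\lambda)=\lim_{L\to\infty}\frac{\E[N_L(\lambda)]}{|Q_L|}
\end{equation}
for all $\lambda<0$ outside a countable set \cite[(1.5) and Theorem 6.9]{KMN2}.
Let $t_0=0.567\ldots$ be the root of $t=e^{-t}$. For $s>4\pi|\alpha|$, let $R_\alpha(s)$
be the positive root of $e^{-sR}/R=s+4\pi\alpha$.

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.4]{KMN2}}]\label{thm_KMN}
If $\nu=\delta_\alpha$, then for $0<\epsilon<3$
\begin{equation}\label{old}
 N(-s^2)=\frac{2\pi}{3}\rho^2R_\alpha(s)^3+O(s^{-6+\epsilon})\quad(s\to\infty).
\end{equation}
If $\supp\nu$ is bounded, then
\begin{equation}\label{principal}
 N(-s^2)\sim\frac{2\pi}{3}\rho^2t_0^3s^{-3}\quad(s\to\infty).
\end{equation}
\end{theorem}

\noindent
We know of no sharper result for this operator. For scalar Poisson potentials the IDS
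decays much faster; see \cite{PF}, and \cite{Nak} for recent work on singular potentials
and Gibbs processes.

The first term in (\ref{old}) comes from pairs of points. To describe the contribution
of $n$ points, we need some notation. For distinct points $x=(x_1,\dots,x_n)$ of $\R^3$,
$w\in\C^n$ and $k\in\C$, let $\Gamma(k,w,x)$ be the $n\times n$ matrix
\[
 \Gamma_{jj}=k+w_j,\qquad \Gamma_{jl}=-g_k(x_j-x_l)\quad(j\ne l),\qquad
 g_k(y):=\frac{e^{-k|y|}}{|y|}.
\]
For $S\subset\{1,\dots,n\}$, let $\Gamma_S$ be the principal submatrix indexed by $S$.
We write $\nn(Z)$ for the number of eigenvalues $\le0$ of a Hermitian matrix $Z$.
For $s>0$, the number $\nn(\Gamma(s,4\pi\alpha,x))$ counts the eigenvalues $\le-s^2$ of
the operator with interactions $\alpha_j$ at $x_j$ (Proposition \ref{prop_basic}). Put
\begin{align*}
 V_n(s,w,x)&:=\sum_{S\neq\emptyset}(-1)^{n-\#S}\,\nn(\Gamma_S(s,w,x))\qquad(w\in\R^n),\\
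 B_n(s)&:=\frac1{n!}\iint V_n(s,4\pi\alpha,x)\,d'x\,d\nu^n(\alpha),\qquad
 b_n:=\frac1{n!}\int V_n(1,0,x)\,d'x .
\end{align*}
Here $d'x$ means that we set $x_1=0$ and integrate over $x_2,\dots,x_n\in\R^3$.
In particular,
\[
 B_1(s)=\nu\bigl((-\infty,-s/4\pi]\bigr),\qquad b_1=0,\qquad b_2=\frac{2\pi}{3}t_0^3 .
\]
Finally, put
\[
 J(s):=\int\Bigl|1+\frac{4\pi\alpha}{s}\Bigr|^{-1/2}d\nu(\alpha).
\]

\begin{theorem}\label{thm_asymp}
Let $\nu$ be any probability measure on $\R$.
\begin{enumerate}
\item[(1)] If $s>0$ and $J(s)<\infty$, then all the integrals $B_n(s)$ converge
absolutely, and for every integer $M\ge1$
\begin{equation}\label{asymp}
 \Bigl|N(-s^2)-\sum_{n=1}^M\rho^nB_n(s)\Bigr|\le C_M(1+J(s))\,\rho^{M+1}s^{-3M}.
\end{equation}
The constant $C_M$ depends only on $M$.
\item[(2)] If $s\to\infty$ along a set on which $J$ is bounded, then
$s^{3n-3}B_n(s)\to b_n$ for every $n$.
\end{enumerate}
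\end{theorem}

\noindent\textbf{Remark.}
1. If $\supp\nu$ is bounded below, then $J(s)\le\sqrt2$ for all large $s$.

2. For arbitrary $\nu$, we have $J(s)\le2$ on a set of density one. Indeed,
$T^{-1}\int_T^{2T}\bigl||1+w/s|^{-1/2}-1\bigr|\,ds$ is at most $5$ for all $w\in\R$ and
$T>0$, and tends to $0$ as $T\to\infty$ for fixed $w$. Hence
$T^{-1}\int_T^{2T}|J(s)-1|\,ds\to0$.

3. Some values of $s$ must be excluded in general. If $w_1=w_2=-s$, then $V_2=-1$ for
every $x$. So the integral $B_2(s)$ is not absolutely convergent when $\nu$ has an atom
at $-s/4\pi$, and such atoms may accumulate at $-\infty$.

\medskip
The two statements of Theorem \ref{thm_KMN} now take the following sharp forms.

\begin{corollary}\label{cor_const}
We have $b_3>1/8$. If $\nu=\delta_\alpha$ with any $\alpha\in\R$, then
\[
 N(-s^2)=\frac{2\pi}{3}\rho^2R_\alpha(s)^3+(b_3+o(1))\rho^3s^{-6}\quad(s\to\infty).
\]
\end{corollary}

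\begin{corollary}\label{cor_principal}
For every $\nu$ and every $0<\epsilon<1$, we have as $s\to\infty$
\begin{align*}
 N(-s^2)&\ge\rho B_1((1+\epsilon)s)+(b_2+o(1))\rho^2s^{-3},\\
 N(-s^2)&\le\rho B_1((1-\epsilon)s)+(b_2+o(1))\rho^2s^{-3}.
\end{align*}
In particular, (\ref{principal}) holds if and only if
$\nu((-\infty,-t])=o(t^{-3})$ as $t\to\infty$.
\end{corollary}

Next we ask whether the expansion converges. For this we put a condition on the negative
part of $\nu$ only.

\begin{assumption}\label{ass_A}
On $(-\infty,0)$ we have $d\nu(\alpha)=f(-\alpha)\,d\alpha$. For some
$0<\vartheta\le\pi/8$ and $\epsilon>0$, the function $f$ is holomorphic near the sector
$\{t\ne0\,;\,|\arg t|\le\vartheta\}$, and $(1+|t|)^{1+\epsilon}f(t)$ is bounded on this
sector.
\end{assumption}

\noindent
Every $\nu$ supported in $[0,\infty)$ satisfies this with $f=0$, however singular it is.
All Gaussian and Cauchy distributions satisfy it as well.

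\begin{theorem}\label{thm_conv}
Under Assumption \ref{ass_A}, there is a constant $K=K(\nu)$ such that
$|B_n(s)|\le(K/s)^{3n-3}$ for all $n\geq 1$ and $s>0$, and
\begin{equation}\label{exact}
 N(-s^2)=\sum_{n=1}^\infty\rho^nB_n(s)\qquad(s>K\rho^{1/3}).
\end{equation}
The IDS is real-analytic on $(-\infty,-K^2\rho^{2/3})$. For $\supp\nu\subset[0,\infty)$,
the constant $K$ can be taken independent of $\nu$. In particular, if $\nu=\delta_0$,
then
\[
 N(-s^2)=\sum_{n=2}^\infty b_n\rho^ns^{3-3n}\qquad(s>K\rho^{1/3}),
\]
so $N(-s^2)$ is analytic at $s=\infty$.
\end{theorem}

Without any condition on $\nu$, a convergent series still determines the IDS up to
exponentially small errors in energy and in value. Let
$\Pi:=\{k\in\C\,;\,\re k>0,\ \im k>0\}$. For $k\in\Pi$ and $\im w_j\ge0$, the eigenvalues
of $\Gamma_S(k,w,x)$ lie in the open upper half-plane $\C_+$ (section \ref{sec_tree}).
Using the principal branch of the logarithm, we put
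\begin{align*}
 U_n(k,w,x)&:=\sum_{S\ne\emptyset}(-1)^{n-\#S}\Tr\log\Gamma_S(k,w,x),\qquad
 W_n:=\frac1\pi\im U_n,\\
 \cB_n(k)&:=\frac1{n!}\iint W_n(k,4\pi\alpha,x)\,d'x\,d\nu^n(\alpha).
\end{align*}

\begin{theorem}\label{thm_complex}
There are absolute constants $c,K_0>0$ with the following property. Let $\nu$ be
arbitrary, $s\ge K_0\rho^{1/3}$, $\eta=\exp(-cs\rho^{-1/3})$ and $k=s\sqrt{1+i\eta^2}$.
Then the series below converges absolutely, and
\[
 N(-(1+\eta)s^2)-\rho\eta\le\sum_{n=1}^\infty\rho^n\cB_n(k)\le N(-(1-\eta)s^2)+\rho\eta .
\]
\end{theorem}

We do not know whether (\ref{exact}) holds for $\nu=\delta_\alpha$ with $\alpha<0$.
In that case all the results above apply except Theorem \ref{thm_conv}. Also, for
$\nu\neq\delta_0$ and $n\ge3$, we do not expand $B_n(s)$ in powers of $1/s$ beyond its
leading term.

Let us compare these results with earlier work and explain the method. Expanding the
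density of states in powers of the concentration of impurities is an idea of Lifshitz
\cite{Li}. Klopp \cite{Kl} proved an asymptotic expansion of this kind for the density of
states measure of scalar Poisson potentials. In our model, large $s$ corresponds to a
small effective concentration $\rho s^{-3}$. The new features are the pointwise
remainder estimate for point interactions, and the convergence. Analyticity of the
density of states is known for the Anderson model with a strong, analytically distributed
potential \cite{CFS,KKN}, and for a one-dimensional lattice of point interactions with
analytically distributed strengths \cite{Ka}. In Theorem \ref{thm_conv} the interaction
parameters may be constant, and then the regularity comes only from the random positions.

The main step is a bound for $U_n$ in terms of trees. The imaginary part of
$\Gamma(k,w,x)$ is a Gram matrix. It stays positive, for every $n$ and every
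configuration, under a smooth change of the tail of $g_k$. We make this change depend on
a complex parameter and apply the Schwarz lemma. The idea of deriving cluster properties
from analyticity in this way comes from statistical mechanics \cite{LP,DIS}. To reach
real energies we use Tur\'an's lemma for Theorem \ref{thm_asymp}, and a complex dilation
in the spirit of \cite{AC} for Theorem \ref{thm_conv}. The dilation rotates negative
interaction parameters into the lower half-plane, where positivity is lost. This is the
reason for Assumption \ref{ass_A}, which lets us first move the contour of the
$\alpha$-integral, as in \cite{CFS,KKN}.

The plan of the paper is as follows. Section \ref{sec_few} treats finitely many
interactions at real energy. Section \ref{sec_tree} proves the tree bound. Theorems
\ref{thm_complex}, \ref{thm_asymp} and \ref{thm_conv} are proved in sections
\ref{sec_complex}, \ref{sec_asymp} and \ref{sec_conv}, respectively. The Appendix
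(section \ref{sec_app}) states the results that we quote and proves the form of Tur\'an's
lemma that we need.

\section{Spectrum of the Hamiltonian with finitely many point interactions}
\label{sec_few}

In the sequel, $C$ denotes absolute constants, and $C_n$ denotes constants depending only
on $n$. Their values may change from line to line. We put
\begin{gather*}
 r_{jl}:=|x_j-x_l|,\qquad d(x):=\min\bigl(1,\min_{j\ne l}r_{jl}\bigr),\qquad
 \mu(w):=\min\bigl(1,\min_j|1+w_j|\bigr),\\
 D_\ell:=\{x\,;\,x_1=0,\ |x_j|\le\ell\ \mbox{ for all }j\}.
\end{gather*}
We often use the scaling relation
\begin{equation}\label{scaling}
 \Gamma(\lambda k,\lambda w,x/\lambda)=\lambda\Gamma(k,w,x)\qquad(\lambda>0).
\end{equation}
It shows that $V_n$ and $W_n$ are invariant under
$(k,w,x)\mapsto(\lambda k,\lambda w,x/\lambda)$. So is $U_n$ for $n\ge2$, since
$\sum_S(-1)^{n-\#S}\#S=0$. Note also that $|V_n|,|W_n|\le n2^n$.

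\begin{proposition}\label{prop_23}
If $\nu=\delta_\alpha$ and $s>4\pi|\alpha|$, then $B_1(s)=0$ and
$B_2(s)=\frac{2\pi}3R_\alpha(s)^3$. Moreover, $b_3>1/8$.
\end{proposition}

\begin{proof}
For $n=1$ the matrix is $s+4\pi\alpha>0$. For $n=2$ its eigenvalues are
$s+4\pi\alpha\pm g_s(x_2)$, so $V_2$ is the indicator function of
$\{|x_2|\le R_\alpha(s)\}$. This gives the first statement.

Let $n=3$ and $\Gamma(1,0,x)=I-G$. The matrix $G$ has trace $0$ and positive determinant,
so it has exactly one positive eigenvalue $\lambda_+$. The variational principle gives
\[
 \lambda_+\ge\max_{j<l}G_{jl},\qquad \lambda_+\ge\frac23(G_{12}+G_{13}+G_{23}).
\]
Let $q$ be the number of pairs with $r_{jl}\le t_0$, that is, with $G_{jl}\ge1$. Then
\[
 V_3(1,0,x)=\mathbf 1_{\{\lambda_+\ge1\}}-q\ \ge\
 \mathbf 1_{\{q=0,\ \lambda_+\ge1\}}-\binom q2 ,
\]
and $\int\binom q2d'x=3(4\pi t_0^3/3)^2<1.76$.

Let $u_1,u_2,u_3$ be the squared side lengths of the triangle $x$. In these variables
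$d'x$ becomes $\pi^2du_1du_2du_3$. Consider the region
\[
 0.33<u_j<1.32\quad(j=1,2,3),\qquad u_1+u_2+u_3<2.16 .
\]
There the triangle inequalities hold, and $q=0$ because $t_0^2<0.33$. The function
$e^{-\sqrt u}/\sqrt u$ is convex and decreasing, and $2.16/3<0.85^2$. Hence
$\lambda_+\ge2e^{-0.85}/0.85>1$ in this region. Its $d'x$-measure is
$\pi^2(1.17^3-3\cdot0.18^3)/6>2.6$. Therefore $b_3>(2.6-1.76)/6>1/8$.
(The integral $b_3$ is finite by Lemma \ref{lem_limit} below.)
\end{proof}

The next proposition says that few configurations have an eigenvalue close to a given
energy. It uses no monotonicity and no sign condition on $w$.

\begin{proposition}\label{prop_res}
Let $n\ge2$, $w\in\R^n$ with $\mu(w)>0$, and $0<\delta\le1$. Let $E_\delta$ be the set of
$x$ such that some $\Gamma_S(1,w,x)$ has an eigenvalue in $[-\delta,\delta]$. Then, for
$\ell\ge1$,
\[
 \int_{D_\ell}\mathbf 1_{E_\delta}\,d'x\le C_n\mu(w)^{-1/4}\ell^{3n}\delta^{\sigma_n},
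 \qquad \sigma_n:=\frac1{8(n+1)!}.
\]
\end{proposition}

\begin{proof}
Fix $x$ and $S$, and put $H=(\mu(w)d(x))^{-1}\ge1$. For $t\ge1$, write
\[
 \Gamma_S(1,w,tx)=a(I-F(t)),\qquad a=\diag(1+w_j)_{j\in S}.
\]
The matrix $F(t)$ has zero diagonal, and its entries are bounded by $H/t$. The function
$P(t):=t^n\det(I-F(t))$ is a sum of at most $n!$ terms $c\,t^je^{-\lambda t}$ with
$c\in\R$, $0\le j\le n$ and $\lambda\ge0$. So it is an exponential polynomial of order at
most $q:=(n+1)!$, in the sense of Proposition \ref{prop_turan}.

If $t\ge2nH$, then $\|F(t)\|\le1/2$ and $|P(t)|\ge(t/2)^n\ge1$. Suppose that
$1\le t\le2$ and that $\Gamma_S(1,w,tx)$ has an eigenvalue in $[-\delta,\delta]$. Then the
smallest singular value of $I-F(t)$ is at most $H\delta$, and the others are at most
$nH$. Thus $|P(t)|\le(2nH)^n\delta$. Applying Proposition \ref{prop_turan} and summing
over $S$, we obtain
\[
 \int_1^2\mathbf 1_{E_\delta}(tx)\,dt\le C_nH^2\delta^{1/q}.
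\]
The left hand side is at most $1$, so it is also bounded by $C_nH^{1/4}\delta^{1/(8q)}$.
For each $t\in[1,2]$, a change of variables gives
\[
 \int_{D_\ell}\mathbf 1_{E_\delta}(x)\,d'x\le8^n\int_{D_\ell}\mathbf 1_{E_\delta}(tx)\,d'x .
\]
We average over $t$ and use $\int_{D_\ell}d(x)^{-1/4}d'x\le C_n\ell^{3n}$.
\end{proof}

\section{Decay of the cluster functions at complex energy}\label{sec_tree}

For a square matrix $Z$, put $\im Z=(Z-Z^*)/2i$. If $\im Z\ge\delta>0$, then every
principal submatrix $Z_S$ has its spectrum in $\C_+$, and $\|Z_S^{-1}\|\le1/\delta$.
Hence
\[
 \Phi(Z):=\sum_{S\ne\emptyset}(-1)^{n-\#S}\Tr\log Z_S
\]
is holomorphic on the open set of complex symmetric $n\times n$ matrices with $\im Z>0$,
and $|\im\Phi|\le\pi n2^n$ there. An alternating sum over $S$ vanishes if the summand does
not depend on whether one particular index belongs to $S$. Therefore
\begin{equation}\label{block}
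 \Phi(Z)=0\ \mbox{ if $Z$ is block diagonal for a non-trivial partition of }\{1,\dots,n\}.
\end{equation}

Let $k\in\Pi$. The function $-\im g_k$ extends continuously to $0$ with value $\im k$, and
the Fourier transform of $g_k$ is $4\pi/(|p|^2+k^2)$. For $c\in\C^n$, put
$\hat c(p)=\sum_jc_je^{-ip\cdot x_j}$. Fourier inversion gives
\begin{equation}\label{gram}
 (c,\im\Gamma(k,w,x)\,c)=\sum_j\im w_j|c_j|^2
 +\int\frac{4\pi\im k^2}{\bigl||p|^2+k^2\bigr|^2}\,|\hat c(p)|^2\frac{dp}{(2\pi)^3}.
\end{equation}
Thus $\im\Gamma>0$ when all $\im w_j\ge0$, and $U_n=\Phi(\Gamma)$ is well defined. We also
need the bound
\begin{equation}\label{sobolev}
 \mathcal I(c):=\int\frac{|\hat c(p)|^2}{(1+|p|^2)^2}\frac{dp}{(2\pi)^3}
 \ \ge\ \frac{d(x)}{Cn}\|c\|^2 .
\end{equation}
To prove it, fix a smooth function $\varphi_0$ with compact support in the open unit ball
and $\varphi_0(0)=1$, and put $\varphi(y)=\varphi_0((y-x_j)/d(x))$. The Schwarz inequality
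gives
\[
 |c_j|^2=\Bigl|\sum_lc_l\varphi(x_l)\Bigr|^2
 \le\mathcal I(c)\,\|(1-\Delta)\varphi\|_{L^2}^2\le\frac{C\,\mathcal I(c)}{d(x)},
\]
and we sum over $j$.

For $0<\theta\le3\pi/8$, we put $\Lambda=\Lambda(\theta):=\log(4/\theta)\ge1$.

\begin{proposition}\label{prop_tree}
Let $n\ge2$, $|k|=1$, $0<\theta\le\arg k\le3\pi/8$, and $\im w_j\ge0$ for all $j$. Then
\[
 |U_n(k,w,x)|\le Cn2^n\log\Bigl(\frac{4n}{\theta d(x)}\Bigr)
 \sum_T\prod_{\{j,l\}\in T}\psi(r_{jl}).
\]
Here $T$ ranges over the trees with vertex set $\{1,\dots,n\}$,
\[
 \psi(r):=\min\bigl(1,e^{-(r-r_0-1)/4}\bigr),\qquad r_0:=C'\Lambda,
\]
and $C'\ge4$ is an absolute constant.
\end{proposition}

\begin{proof}
Fix a smooth non-increasing function $\chi$ which equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. Put
\[
 \chi_0(r)=\chi(r-r_0),\qquad \chi_m(r)=\chi(r-r_0-m)-\chi(r-r_0-m+1)\quad(m\ge1).
\]
These functions are non-negative with sum $1$. We have $\chi_m(r)=0$ for $r>r_0+m+1$,
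and, if $m\ge1$, also for $r<r_0+m-1$. For $|\zeta|\le e^{1/4}$, define
\[
 g^\zeta(y):=g_k(y)\sum_{m\ge0}\zeta^m\chi_m(|y|).
\]
Let $\Gamma^\zeta$ be the matrix $\Gamma(k,w,x)$ with $g_k$ replaced by $g^\zeta$. It is a
polynomial in $\zeta$, and $\Gamma^1=\Gamma$. Since $\re k>1/3$, and since
$\chi_m(r)\ne0$ implies $m\le r$, we have $|g^\zeta(y)|\le1/|y|$.

First we show that $\im\Gamma^\zeta$ is positive. The difference
\[
 h^\zeta:=g^\zeta-g_k=\sum_{m\ge1}(\zeta^m-1)\chi_m(|\cdot|)g_k
\]
is smooth and vanishes near $0$. It satisfies
\[
 \|(1-\Delta)^2h^\zeta\|_{L^1}\le C\sum_{m\ge1}e^{m/4}(r_0+m)^2e^{-(r_0+m)/3}
 \le Ce^{-r_0/4}.
\]
We choose $C'$ so large that the right hand side is at most $\pi\theta$ for all
$\theta\in(0,3\pi/8]$. Then the Fourier transform of $h^\zeta$ is bounded by
$\pi\theta(1+|p|^2)^{-2}$, and
\[
 |(c,(\Gamma^\zeta-\Gamma)c)|=\Bigl|\sum_{j,l}\overline{c_j}c_lh^\zeta(x_j-x_l)\Bigr|
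 \le\pi\theta\,\mathcal I(c).
\]
On the other hand, $\im k^2\ge\theta/2$ and $\bigl||p|^2+k^2\bigr|\le1+|p|^2$. So
(\ref{gram}) gives $(c,\im\Gamma\,c)\ge2\pi\theta\,\mathcal I(c)$. By (\ref{sobolev}), we
conclude
\begin{equation}\label{positive}
 \im\Gamma^\zeta\ge\delta:=\frac{\theta d(x)}{Cn}\qquad(|\zeta|\le e^{1/4}).
\end{equation}
In particular, $\Phi(\Gamma^\zeta)$ is holomorphic near the closed disc
$|\zeta|\le e^{1/4}$.

Next we bound this function. Write $\Gamma_S^\zeta=a-G$ with
$a=\diag(k+w_j)_{j\in S}$. Then $\|G\|\le n/d(x)$, and both $\|a^{-1}\|$ and
$\|(\Gamma_S^\zeta)^{-1}\|$ are at most $1/\delta$. The matrix
$a^{-1}\Gamma^\zeta_S=I-a^{-1}G$ has the inverse $I+(\Gamma_S^\zeta)^{-1}G$. Both have norm
at most $1+n/(\delta d(x))$, so
\[
 \Bigl|\re\Tr\log\Gamma^\zeta_S-\sum_{j\in S}\log|k+w_j|\Bigr|
 \le n\log\Bigl(1+\frac n{\delta d(x)}\Bigr).
\]
The sums over $j\in S$ cancel in $\Phi$, since $n\ge2$. Together with
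$|\im\Phi|\le\pi n2^n$, this gives
\begin{equation}\label{discbound}
 |\Phi(\Gamma^\zeta)|\le Cn2^n\log\Bigl(\frac{4n}{\theta d(x)}\Bigr)
 \qquad(|\zeta|\le e^{1/4}).
\end{equation}

Lastly we estimate the order of vanishing at $\zeta=0$. Let $m_{jl}$ be the least $m$ with
$\chi_m(r_{jl})\ne0$. Then $m_{jl}\ge r_{jl}-r_0-1$, so $e^{-m_{jl}/4}\le\psi(r_{jl})$.
Also $\Gamma^\zeta_{jl}=O(\zeta^{m_{jl}})$ as $\zeta\to0$. Call the pair $\{j,l\}$
\textit{long} if $m_{jl}\ge1$, and \textit{short} otherwise. The entries of $\Gamma^0$ at
the long pairs are $0$.

Expand $\Phi(Z)$ in a Taylor series in the entries $(Z-\Gamma^0)_{jl}$, $j\le l$. Given a
monomial, let $F$ be the set of long pairs whose entries occur in it. Suppose that $F$
and the short pairs together do not form a connected graph on $\{1,\dots,n\}$. By
(\ref{block}), $\Phi$ vanishes identically when the entries at the long pairs outside $F$
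are set to $0$. Hence the coefficient of this monomial is $0$. Thus every monomial with a
non-zero coefficient contains the entries at all the long edges of some tree $T$. It
follows that
\[
 \Phi(\Gamma^\zeta)=O(\zeta^q)\quad(\zeta\to0),\qquad q:=\min_T\sum_{\{j,l\}\in T}m_{jl}.
\]
By the maximum principle for $\zeta^{-q}\Phi(\Gamma^\zeta)$, the value
$|U_n|=|\Phi(\Gamma^1)|$ is at most $e^{-q/4}$ times the right hand side of
(\ref{discbound}). Since $e^{-q/4}\le\sum_T\prod_{\{j,l\}\in T}\psi(r_{jl})$, the proof is
complete.
\end{proof}

\begin{proposition}\label{prop_int}
There is an absolute constant $C_*\ge1$ such that, for $n\ge2$, $k\neq0$,
$0<\theta\le\arg k\le3\pi/8$ and $\im w_j\ge0$,
\begin{equation}\label{intbound}
 \frac1{n!}\int|U_n(k,w,x)|\,d'x\le\Lambda\bigl(C_*\Lambda^3|k|^{-3}\bigr)^{n-1}.
\end{equation}
For fixed $n$ and $\theta$, and $|k|$ bounded away from $0$, the integrand has an
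integrable majorant independent of $k$ and $w$. If $|k|\ge1/2$ and $\ell\ge1$, then
\begin{equation}\label{tailbound}
 \int_{x\notin D_\ell}|U_n(k,w,x)|\,d'x\le C_n\theta^{-C_n}e^{-\ell/(16n)}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{scaling}), we have $U_n(k,w,x)=U_n(k/|k|,w/|k|,|k|x)$. The bound in Proposition
\ref{prop_tree} does not increase when $x$ is replaced by $tx$ with $t\ge1$. So the
statement about the majorant follows once this bound is shown to be integrable. It also
suffices to prove (\ref{intbound}) for $|k|=1$, and (\ref{tailbound}) for $|k|=1$ with
$D_{\ell/2}$ in place of $D_\ell$.

We have $\int_{\R^3}\psi(|y|)^{1/2}dy\le\Psi:=C\Lambda^3$, where we may take $\Psi\ge1$.
Put $\psi_T=\prod_{\{j,l\}\in T}\psi(r_{jl})$. Integrating along the edges of $T$, we get
\[
 \int\psi_T^{1/2}d'x\le\Psi^{n-1},\qquad
 \int\log_+(1/r_{jl})\,\psi_T^{1/2}d'x\le C\Psi^{n-2}.
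\]
For the second inequality, drop the factor of one edge on the path from $j$ to $l$ in
$T$; the remaining edges and $\{j,l\}$ again form a tree. Now
\[
 \log\frac{4n}{\theta d(x)}\le\Lambda+\log n+\sum_{j<l}\log_+(1/r_{jl}),
\]
and there are $n^{n-2}\le e^nn!/n^2$ trees. Hence
\[
 \frac1{n!}\int Cn2^n\log\Bigl(\frac{4n}{\theta d(x)}\Bigr)\sum_T\psi_T^{1/2}\,d'x
 \le Cn(2e)^n\Lambda\Psi^{n-1}\le\Lambda(C_*\Lambda^3)^{n-1}.
\]
Since $\psi_T\le\psi_T^{1/2}$, this proves (\ref{intbound}). If $x\notin D_{\ell/2}$, then
every tree has an edge longer than $\ell/(2n)$. So
$\psi_T\le e^{(r_0+1)/8}e^{-\ell/(16n)}\psi_T^{1/2}$, and (\ref{tailbound}) follows.
\end{proof}

\section{Proof of Theorem \ref{thm_complex}}\label{sec_complex}

The following lemma connects the cluster functions with the IDS, for arbitrary $\nu$. Put
\[
 \Omega_0:=\{k\in\Pi\,;\,\arg k<3\pi/8,\ C_*\rho\,\Lambda(\arg k)^3<|k|^3\}.
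\]

\begin{lemma}\label{lem_u}
There is a harmonic function $u$ on $\Pi$ with the following properties.
\begin{enumerate}
\item[(1)] For $k\in\Omega_0$, we have $u(k)=\sum_{n\ge1}\rho^n\cB_n(k)$, and the series
converges absolutely.
\item[(2)] For $s>0$ and $0<\eta\le1/2$,
\[
 N(-(1+\eta)s^2)-\rho\eta\le u\bigl(s\sqrt{1+i\eta^2}\bigr)\le N(-(1-\eta)s^2)+\rho\eta .
\]
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{thm_complex}]
Choose $c$ with $27C_*c^3=1/2$, and put $K_0=c^{-1}\log16$. Then $\eta\le1/16$,
$|k|\ge s$, and $\arg k=\frac12\arctan\eta^2\ge\eta^2/4$. Thus
\[
 \Lambda(\arg k)\le\log16+2cs\rho^{-1/3}\le3cs\rho^{-1/3},
\]
so $k\in\Omega_0$, and Lemma \ref{lem_u} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_u}]
Let $\Gamma^{(L)}(k)$ be the matrix $\Gamma$ for the points of $Y_\omega\cap Q_L$, with
$w=4\pi\alpha_\omega$. The function
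\[
 \xi_L(k):=\frac1\pi\im\Tr\log\Gamma^{(L)}(k)
\]
is harmonic on $\Pi$, with values in $[0,\#(Y_\omega\cap Q_L)]$. Hence
$u_L:=\E[\xi_L]/|Q_L|$ is harmonic on $\Pi$, and $0\le u_L\le\rho$.

(1) By M\"obius inversion, $\xi_L$ is the sum of $W_{\#X}$ over all non-empty subsets $X$
of the marked configuration in $Q_L$. Proposition \ref{prop_mecke} and translation
invariance give, for $k\in\Omega_0$,
\[
 u_L(k)=\sum_{n\ge1}\frac{\rho^n}{n!}\iint
 \frac{\bigl|\bigcap_{j=1}^n(Q_L-x_j)\bigr|}{|Q_L|}\,W_n(k,4\pi\alpha,x)\,d'x\,d\nu^n(\alpha).
\]
The interchange of sum and expectation is justified by (\ref{intbound}). The ratio of
volumes lies in $[0,1]$ and tends to $1$ as $L\to\infty$. By (\ref{intbound}) and
dominated convergence, $u_L(k)\to\sum_n\rho^n\cB_n(k)$ on the non-empty open set
$\Omega_0$. The $u_L$ form a normal family of harmonic functions on $\Pi$, and all their
subsequential limits agree on $\Omega_0$. So $u_L$ converges on the whole of $\Pi$ to a
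harmonic function $u$.

(2) Fix $\omega$. The bounded harmonic function $\xi_L(\sqrt z)$ on $\C_+$ is the Poisson
integral of its boundary values, which lie in $[0,\#(Y_\omega\cap Q_L)]$. Let $t>0$ be
such that $\Gamma^{(L)}(\sqrt t)$ is invertible; this excludes finitely many $t$. As
$z\to t$, the eigenvalues of $\Gamma^{(L)}(\sqrt z)$ approach non-zero real numbers from
within $\C_+$, so their arguments tend to $0$ or $\pi$. By Proposition \ref{prop_basic},
the boundary value at $t$ is $N_L(-t)$.

Let $P(t)$ be the Poisson kernel for the point $z=s^2(1+i\eta^2)$. We take the expectation
of the Poisson formula, divide by $|Q_L|$, and let $L\to\infty$. Using (\ref{ids}) and
$0\le\E[N_L(-t)]\le\rho|Q_L|$, we obtain
\[
 0\le u(\sqrt z)-\int_0^\infty N(-t)P(t)\,dt\le\rho\int_{-\infty}^0P(t)\,dt .
\]
The mass of $P$ outside $[(1-\eta)s^2,(1+\eta)s^2]$ is $\frac2\pi\arctan\eta\le\eta$. Since
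$N$ is monotone and $0\le N\le\rho$ on $(-\infty,0)$, statement (2) follows.
\end{proof}

\section{Proof of Theorem \ref{thm_asymp} and its corollaries}\label{sec_asymp}

For $0<\eta\le1/2$, put
\[
 k_\pm=k_\pm(\eta):=\sqrt{\frac{1+i\eta^2}{1\pm\eta}} .
\]
Then $|k_\pm|\ge1/2$, $\eta^2/4\le\arg k_\pm\le\eta^2/2$, and
$|k_\pm-1|\le|k_\pm^2-1|\le3\eta$. Lemma \ref{lem_u} (2), applied with
$s/\sqrt{1\pm\eta}$ in place of $s$, gives
\begin{equation}\label{sandwich}
 u(sk_-)-\rho\eta\le N(-s^2)\le u(sk_+)+\rho\eta .
\end{equation}
The passage to real energy in each order is controlled by the next lemma.

\begin{lemma}\label{lem_limit}
For every $n\ge1$ there is $\kappa_n\in(0,1]$ such that, for $w\in\R^n$ with $\mu(w)>0$,
$\ell\ge1$ and $0<\eta\le1/2$,
\begin{gather}
 \int_{x\notin D_\ell}|V_n(1,w,x)|\,d'x\le C_n\mu(w)^{-1/4}\ell^{-1},\label{Vtail}\\
 \int|V_n(1,w,x)-W_n(k_\pm,w,x)|\,d'x\le C_n\mu(w)^{-1/4}\eta^{\kappa_n}.\label{VW}
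\end{gather}
\end{lemma}

We postpone its proof to the end of this section.

\begin{proof}[Proof of Theorem \ref{thm_asymp}]
Put $v_n(w):=\frac1{n!}\int V_n(1,w,x)\,d'x$. Since $|V_n|\le n2^n$ on $D_1$, the bound
(\ref{Vtail}) shows that this integral converges absolutely and that
$|v_n(w)|\le C_n\mu(w)^{-1/4}$. By (\ref{scaling}) and the definition of $J$,
\begin{equation}\label{Bv}
 B_n(s)=s^{3-3n}\int v_n(4\pi\alpha/s)\,d\nu^n,\qquad
 \int\mu(4\pi\alpha/s)^{-1/2}d\nu^n\le1+nJ(s).
\end{equation}
So $B_n(s)$ converges absolutely when $J(s)<\infty$. Using also (\ref{VW}), we get
\begin{align}
 |B_n(s)|&\le C_n(1+J(s))s^{3-3n},\label{Bbound}\\
 |B_n(s)-\cB_n(sk_\pm)|&\le C_n(1+J(s))s^{3-3n}\eta^{\kappa_n}.\label{BB}
\end{align}

(1) Put $z=\rho s^{-3}$, so that the right hand side of (\ref{asymp}) is
$C_M(1+J(s))\rho z^M$. Let $z_M\in(0,1/2]$ be a constant depending only on $M$, chosen
below. If $z>z_M$, then (\ref{asymp}) follows from (\ref{Bbound}) and
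$0\le N(-s^2)\le\rho$.

Let $z\le z_M$. Put $\kappa=\min_{n\le M+1}\kappa_n$ and $\eta=z^{M/\kappa}$. Then
$\eta\le z^M$, and $\Lambda:=\Lambda(\eta^2/4)\le C_M\log(1/z)$. We choose $z_M$ so small
that $8C_*\Lambda^3z\le1/2$ whenever $z\le z_M$. Then $sk_\pm\in\Omega_0$, and
(\ref{intbound}) gives
\[
 \sum_{n\ge M+2}\rho^n|\cB_n(sk_\pm)|\le2\rho\Lambda(8C_*\Lambda^3z)^{M+1}\le C_M\rho z^M .
\]
For $n\le M+1$, we replace $\cB_n(sk_\pm)$ by $B_n(s)$ using (\ref{BB}), and we bound the
term $n=M+1$ by (\ref{Bbound}). By Lemma \ref{lem_u} (1), this gives
\[
 \Bigl|u(sk_\pm)-\sum_{n=1}^M\rho^nB_n(s)\Bigr|\le C_M(1+J(s))\rho z^M .
\]
Now (\ref{asymp}) follows from (\ref{sandwich}).

(2) The function $v_1$ vanishes near $0$. Let $n\ge2$. By Proposition \ref{prop_res}, all
the matrices $\Gamma_S(1,0,x)$ are invertible for almost every $x$. For such $x$ we have
$V_n(1,w,x)=V_n(1,0,x)$ when $w$ is small. By bounded convergence on $D_\ell$ and
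(\ref{Vtail}), $v_n$ is continuous at $w=0$, and $v_n(0)=b_n$. As $s\to\infty$,
$4\pi\alpha/s$ tends to $0$ in probability. By (\ref{Bv}), $v_n(4\pi\alpha/s)$ is bounded
in $L^2(\nu^n)$ as long as $J(s)$ is bounded. Hence its expectation tends to $b_n$.
\end{proof}

\noindent\textbf{Remark.}
The proof of (2) also allows $\nu$ to depend on $s$, provided that $J(s)$ stays bounded
and $4\pi\alpha/s\to0$ in probability.

\begin{proof}[Proof of Corollary \ref{cor_const}]
Combine Theorem \ref{thm_asymp} for $M=3$ with Proposition \ref{prop_23}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_principal}]
Put $I_s=\{\alpha\,;\,|1+4\pi\alpha/s|<\epsilon\}$ and $p=1-\nu(I_s)$. Then $p\to1$ as
$s\to\infty$. Delete all the points whose marks lie in $I_s$. The remaining points satisfy
Assumption \ref{ass_P} with intensity $p\rho$ and distribution
$p^{-1}\nu(\,\cdot\setminus I_s)$. We denote the quantities for this model by
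$\widetilde N$, $\widetilde B_n$ and $\widetilde J$. By Proposition \ref{prop_basic} (2),
(\ref{ids}) and right-continuity,
\[
 \widetilde N(-s^2)\le N(-s^2)\le\widetilde N(-s^2)+\rho\nu(I_s).
\]
We have $\widetilde J(s)\le\epsilon^{-1/2}$ and $p\widetilde B_1(s)=B_1((1+\epsilon)s)$.
Theorem \ref{thm_asymp} for $M=2$ and the remark above give
\[
 \widetilde N(-s^2)=\rho B_1((1+\epsilon)s)+(b_2+o(1))\rho^2s^{-3}.
\]
Since $B_1((1+\epsilon)s)+\nu(I_s)\le B_1((1-\epsilon)s)$, both inequalities follow. They
show that (\ref{principal}) is equivalent to $B_1(s)=o(s^{-3})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_limit}]
Write $k=k_\pm$, $\mu=\mu(w)$, $V=V_n(1,w,x)$ and $W=W_n(k,w,x)$. Put $\delta=\eta^{1/2}$.
We claim that
\begin{equation}\label{nonres}
 |V-W|\le C_n\delta\ \mbox{ if no $\Gamma_S(1,w,x)$ has an eigenvalue in }[-\delta,\delta].
\end{equation}
Since $V$ and $W$ are bounded, we may assume $3n\eta\le\delta/2$. From
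$\partial_kg_k(y)=-e^{-k|y|}$ we get $\|\Gamma_S(k)-\Gamma_S(1)\|\le n|k-1|\le3n\eta$. The
matrix $\Gamma_S(1)$ is Hermitian. So, along the segment from $\Gamma_S(1)$ to
$\Gamma_S(k)$, the eigenvalues stay within $3n\eta$ of its spectrum, and never meet the
imaginary axis. Thus exactly $\nn(\Gamma_S(1))$ eigenvalues of $\Gamma_S(k)$ have negative
real part. Every eigenvalue $\lambda$ of $\Gamma_S(k)$ satisfies $|\re\lambda|\ge\delta/2$
and $0<\im\lambda\le3n\eta$. Hence $\arg\lambda$ is within $6n\delta$ of $\pi$ if
$\re\lambda<0$, and within $6n\delta$ of $0$ otherwise. This proves (\ref{nonres}).

Let $n=1$, so that there is no integration and (\ref{Vtail}) is void. If $\mu>\delta$, we
use (\ref{nonres}). Otherwise $|V-W|\le1\le\mu^{-1/4}\eta^{1/8}$. So (\ref{VW}) holds with
$\kappa_1=1/8$.

Let $n\ge2$. By (\ref{nonres}), Proposition \ref{prop_res} and (\ref{tailbound}), we have
for $\ell\ge1$
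\[
 \int_{D_{2\ell}}|V-W|\,d'x\le C_n\mu^{-1/4}\ell^{3n}\eta^{\sigma_n/2},\qquad
 \int_{x\notin D_\ell}|W|\,d'x\le C_n\eta^{-C_n}e^{-\ell/(16n)}.
\]
Put $\kappa_n=\sigma_n/(6n+2)$, and link the two parameters by $\ell=\eta^{-\kappa_n}$. Then
\begin{equation}\label{linked}
 \int_{D_{2\ell}}|V-W|\,d'x+\int_{x\notin D_\ell}|W|\,d'x\le C_n\mu^{-1/4}\ell^{-1}.
\end{equation}
In particular, $\int_{D_{2\ell}\setminus D_\ell}|V|\,d'x\le C_n\mu^{-1/4}\ell^{-1}$. This
inequality no longer involves $\eta$, and it holds for all $\ell\ge2^{\kappa_n}$. It holds
for $1\le\ell\le2^{\kappa_n}$ as well, since $V$ is bounded. Summing it over
$\ell,2\ell,4\ell,\dots$, we obtain (\ref{Vtail}). Finally, (\ref{Vtail}) and
(\ref{linked}) give (\ref{VW}).
\end{proof}

\section{Proof of Theorem \ref{thm_conv}}\label{sec_conv}

In this section we suppose Assumption \ref{ass_A}. Since $f$ is bounded, $J(s)$ is finite
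for every $s>0$. Put $\Sigma:=\{k\ne0\,;\,|\arg k|<\vartheta/2\}$.

\begin{lemma}\label{lem_cont}
There are a constant $K=K(\nu)$ and holomorphic functions $F_n$ $(n\ge2)$ on $\Sigma$ such
that
\[
 |F_n(k)|\le(K/|k|)^{3n-3}\quad(k\in\Sigma),\qquad
 \cB_n(k)=\frac1\pi\im F_n(k)\quad(k\in\Sigma\cap\Pi).
\]
If $\supp\nu\subset[0,\infty)$, then $K$ can be taken to be an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_conv}]
The series $F:=\sum_{n\ge2}\rho^nF_n$ converges locally uniformly on
$\Sigma':=\{k\in\Sigma\,;\,|k|>K\rho^{1/3}\}$, and so $F$ is holomorphic there. The
functions
\[
 u(k)\qquad\mbox{and}\qquad\rho\cB_1(k)+\frac1\pi\im F(k)
\]
are harmonic on the connected open set $\Sigma'\cap\Pi$. By Lemma \ref{lem_u} (1), they
agree on its non-empty open subset $\Sigma'\cap\Omega_0$. Hence they agree on all of
$\Sigma'\cap\Pi$.

Let $\eta\to0$ in (\ref{BB}). We get $\cB_1(sk_\pm)\to B_1(s)$, and
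$B_n(s)=\frac1\pi\im F_n(s)$ for $n\ge2$ and $s>0$. This gives the bound for $B_n(s)$,
which is trivial for $n=1$. For $s>K\rho^{1/3}$, letting $\eta\to0$ in (\ref{sandwich})
gives
\[
 N(-s^2)=\rho B_1(s)+\frac1\pi\im F(s)=\sum_{n\ge1}\rho^nB_n(s).
\]
Both $B_1(s)=\int_{s/4\pi}^\infty f(t)\,dt$ and $\im F(s)$ are real-analytic in $s$.
Finally, if $\nu=\delta_0$, then $B_n(s)=b_ns^{3-3n}$ by (\ref{Bv}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_cont}]
For $n\ge2$, $0<\arg k<3\pi/8$ and $w\in(\overline{\C_+})^n$, put
\[
 \beta_n(k,w):=\frac1{n!}\int U_n(k,w,x)\,d'x .
\]
For fixed $x$, the integrand is holomorphic near every such $(k,w)$. Because of the
majorant in Proposition \ref{prop_int}, $\beta_n$ is continuous. For the same reason, it
is holomorphic along every holomorphic curve contained in its domain of definition. For
fixed $k$ it is bounded in $w$.

First we move the marks away from the negative half-line. Define a finite complex measure
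$\widetilde\nu$ on $\overline{\C_+}$ by
\[
 \int\phi\,d\widetilde\nu:=\int_{[0,\infty)}\phi\,d\nu
 +e^{-i\vartheta}\int_0^\infty\phi(-te^{-i\vartheta})f(te^{-i\vartheta})\,dt .
\]
If $\phi$ is bounded and continuous on $\overline{\C_+}$ and holomorphic on $\C_+$, then
Cauchy's theorem gives $\int\phi\,d\nu=\int\phi\,d\widetilde\nu$. In particular, the total
variation $A$ of $\widetilde\nu$ is at least $1$. Applying this identity to each variable
in turn, we get
\begin{equation}\label{contour}
 \cB_n(k)=\frac1\pi\im\int\beta_n(k,4\pi\alpha)\,d\widetilde\nu^{\,n}(\alpha).
\end{equation}

Next we rotate. Let $k\in\Sigma\cap\Pi$, and let each $w_j$ be either $0$ or satisfy
$0\le\arg w_j\le\pi-\vartheta$. The function
\[
 \lambda\mapsto\lambda^{3n-3}\beta_n(\lambda k,\lambda w)
\]
is continuous on $\{\lambda\ne0\,;\,0\le\arg\lambda\le\vartheta\}$ and holomorphic in the
interior. By (\ref{scaling}), it is constant on the positive half-line. By the reflection
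principle it is constant throughout. Hence
\[
 \beta_n(k,w)=e^{i(3n-3)\vartheta}\beta_n(e^{i\vartheta}k,e^{i\vartheta}w).
\]
This applies to $w=4\pi\alpha$ for all $\alpha$ in the support of $\widetilde\nu^{\,n}$. So
the integral in (\ref{contour}) equals
\[
 F_n(k):=e^{i(3n-3)\vartheta}\int\beta_n(e^{i\vartheta}k,4\pi e^{i\vartheta}\alpha)\,
 d\widetilde\nu^{\,n}(\alpha).
\]
For every $k\in\Sigma$ we have $\vartheta/2<\arg(e^{i\vartheta}k)<3\pi/8$. Thus $F_n$ is
defined and holomorphic on all of $\Sigma$. By (\ref{intbound}) with
$\Lambda=\Lambda(\vartheta/2)$,
\[
 |F_n(k)|\le A^n\Lambda(C_*\Lambda^3|k|^{-3})^{n-1}\le(K/|k|)^{3n-3},\qquad
 K:=(C_*A^2\Lambda^4)^{1/3}.
\]
If $\supp\nu\subset[0,\infty)$, we can take $\vartheta=\pi/8$, and $A=1$.
\end{proof}

\noindent\textbf{Remark.}
If $\supp\nu\subset[0,\infty)$, the asymptotics (\ref{principal}) may be differentiated:
\[
 N'(\lambda)\sim\pi t_0^3\rho^2|\lambda|^{-5/2}\qquad(\lambda\to-\infty).
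\]
Indeed, $G(k):=k^3\bigl(F(k)-\overline{F(\bar k)}\bigr)/(2\pi i)$ is bounded and holomorphic
for large $k\in\Sigma$, and $G(s)=s^3N(-s^2)\to b_2\rho^2$. Vitali's theorem, applied to
$k\mapsto G(sk)$ as $s\to\infty$, gives $sG'(s)\to0$.

\section{Appendix}\label{sec_app}

\subsection{Quoted results}

The first proposition is taken from \cite[Theorem II.1.1.4]{AGHH}, in the form given in
\cite[Propositions 7.4 and 7.5]{KMN2}. The matrix $A(s)$ used there is
$(4\pi)^{-1}\Gamma(s,4\pi\alpha,x)$.

\begin{proposition}\label{prop_basic}
Let $Y=\{x_1,\dots,x_n\}$, $\alpha\in\R^n$ and $s>0$.
\begin{enumerate}
\item[(1)] The number of eigenvalues $\le-s^2$ of $-\Delta_{\alpha,Y}$, counted with
multiplicity, is $\nn(\Gamma(s,4\pi\alpha,x))$. The matrix $\Gamma(s,4\pi\alpha,x)$ is
singular for at most $n$ values of $s>0$.
\item[(2)] If $m$ points are deleted from $Y$, this number does not increase, and it
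decreases by at most $m$.
\end{enumerate}
\end{proposition}

The second is a special case of the multivariate Mecke equation
\cite[Theorem 4.4]{LaP}.

\begin{proposition}\label{prop_mecke}
Let $\phi$ be a symmetric measurable function of $n$ marked points in $Q_L$, which is
non-negative or integrable. Then
\[
 \E\Bigl[\sum_{X}\phi(X)\Bigr]=\frac{\rho^n}{n!}\int_{\R^n}\int_{Q_L^n}
 \phi(x,\alpha)\,dx\,d\nu^n(\alpha),
\]
where $X$ ranges over the $n$-element subsets of the marked configuration in $Q_L$.
\end{proposition}

\subsection{Estimate for exponential polynomials}

The following is an elementary one-sided version of Tur\'an's lemma; see \cite{Naz} for
the general theory. We include a proof, because we need a constant that does not depend on
the exponents.

\begin{proposition}\label{prop_turan}
Let $P(t)=\sum_jP_j(t)e^{-\lambda_jt}$, where $\lambda_j\ge0$ and the $P_j$ are real
polynomials. Suppose that its order $\sum_j(1+\deg P_j)$ is at most $q$, and that
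$|P(t)|\ge1$ for all $t\ge t_1$, where $t_1\ge2$. Then, for every $\epsilon>0$,
\[
 \bigl|\{t\in[1,2]\,;\,|P(t)|\le\epsilon\}\bigr|\le5q(2q+1)\,t_1\,\epsilon^{1/q}.
\]
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1$ and that the measure $m$ of this set is positive. Then $P$
is not constant. By Rolle's theorem, each of $P\pm\epsilon$ has at most $q$ real zeros.
Hence the set contains an interval $[t_*,t_*+qh]$ with $h=m/(q(2q+1))\le1$.

Put $p_i=P(t_*+ih)$, and let $\mathsf S$ be the shift $(\mathsf Sp)_i=p_{i+1}$. Then
$\prod_{j=1}^q(\mathsf S-z_j)p=0$ for some $z_j\in(0,1]$, and $|p_i|\le\epsilon$ for
$0\le i<q$. We claim that these two properties imply
\[
 |p_i|\le(2i+1)^{q-1}\epsilon\qquad(i\ge0).
\]
This is clear for $q=1$. For $q\ge2$, the sequence $p'=(\mathsf S-z_q)p$ has the same
properties with $q-1$ and $2\epsilon$. So, by induction,
\[
 |p_i|\le|p_0|+\sum_{j<i}|p'_j|\le\epsilon+2i(2i+1)^{q-2}\epsilon\le(2i+1)^{q-1}\epsilon .
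\]
Taking $i=\lceil t_1/h\rceil$, we get $1\le|p_i|\le(5t_1/h)^q\epsilon$. Therefore
$h\le5t_1\epsilon^{1/q}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J.~Aguilar and J.~M.~Combes,
A class of analytic perturbations for one-body Schr\"odinger Hamiltonians,
Commun. Math. Phys. \textbf{22} (1971), 269--279.

\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn and H.~Holden,
\textit{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{CFS} F.~Constantinescu, J.~Fr\"ohlich and T.~Spencer,
Analyticity of the density of states and replica method for random Schr\"odinger operators
on a lattice, J. Stat. Phys. \textbf{34} (1984), 571--596.

\bibitem{DIS} M.~Duneau, D.~Iagolnitzer and B.~Souillard,
Strong cluster properties for classical systems with finite range interaction,
Commun. Math. Phys. \textbf{35} (1974), 307--320.

\bibitem{Ka} M.~Kaminaga,
Controlled atomic limit and analytic density of states in a strongly attractive random
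Kronig--Penney model, arXiv:2508.12664.

\bibitem{KKN} M.~Kaminaga, M.~Krishna and S.~Nakamura,
A note on the analyticity of density of states,
J. Stat. Phys. \textbf{149} (2012), 496--504.

\bibitem{KMN1} M.~Kaminaga, T.~Mine and F.~Nakano,
A self-adjointness criterion for the Schr\"odinger operator with infinitely many point
interactions and its application to random operators,
Ann. Henri Poincar\'e \textbf{21} (2020), 405--435.

\bibitem{KMN2} M.~Kaminaga, T.~Mine and F.~Nakano,
Integrated density of states for the Poisson point interactions on $\R^3$,
arXiv:2406.02256.

\bibitem{Kl} F.~Klopp,
A low concentration asymptotic expansion for the density of states of a random
Schr\"odinger operator with Poisson disorder,
J. Funct. Anal. \textbf{145} (1997), 267--295.

\bibitem{LaP} G.~Last and M.~Penrose,
\textit{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LP} J.~L.~Lebowitz and O.~Penrose,
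Analytic and clustering properties of thermodynamic functions and distribution functions
for classical lattice and continuum systems,
Commun. Math. Phys. \textbf{11} (1968), 99--124.

\bibitem{Li} I.~M.~Lifshitz,
Energy spectrum structure and quantum states of disordered condensed systems,
Soviet Phys. Uspekhi \textbf{7} (1965), 549--573.

\bibitem{Nak} Y.~Nakagawa,
Asymptotics of the IDS for Schr\"odinger operators with singular potentials and Gibbs point
processes, arXiv:2605.22023.

\bibitem{Naz} F.~L.~Nazarov,
Local estimates for exponential polynomials and their applications to inequalities of the
uncertainty principle type, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

\bibitem{PF} L.~Pastur and A.~Figotin,
\textit{Spectra of Random and Almost-Periodic Operators}, Springer, 1992.
\end{thebibliography}

\end{document}
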